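# Automatic continuity for homeomorphism groups of Hilbert cube manifolds and polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every homomorphism from the homeomorphism group of the Hilbert cube to a separable topological group is continuous. The same holds for every compact Hilbert cube manifold and every compact polyhedron. For compact finite-dimensional manifolds, where automatic continuity is due to Rosendal and Mann, we show that the Steinhaus exponent is bounded independently of the dimension.

## 1. Introduction

A symmetric subset $W$ of a group $G$ is *countably syndetic* if countably many left translates of $W$ cover $G$. A topological group is *Steinhaus with exponent $k$* if $W^k$ is a neighbourhood of the identity for every such $W$. Steinhaus groups have *automatic continuity*: every homomorphism to a separable topological group is continuous [RS, Proposition 2]. All homeomorphism groups below carry the compact-open topology.

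### Previous results

Rosendal and Solecki [RS] proved automatic continuity for the homeomorphism groups of the Cantor set, the line and the circle. Rosendal [Ro] proved it for compact 2-manifolds. Mann proved it for all compact finite-dimensional manifolds [M1], and then for their interiors, possibly with a finite set and a Cantor set marked [M2]. Vlamis [Vl] treated further surfaces of infinite type. Bestvina, Domat and Rafi [BDR] settled the problem for stable orientable surfaces and stable Stone spaces.

The proofs for compact manifolds cover the space by a fixed number of families of disjoint, arbitrarily small balls. At least $\dim M+1$ families are needed, and the exponent obtained grows with their number. In an infinite-dimensional space there are no such covers. To my knowledge, automatic continuity was not known for the Hilbert cube $Q=[0,1]^{\mathbb N}$, for any other $Q$-manifold, or for general compact polyhedra.

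### New results

A *$Q$-manifold* is a separable metrizable space locally homeomorphic to open subsets of $Q$. A *cone point* of a space is a point $p$ with an open neighbourhood homeomorphic to the open cone on a compact, possibly empty, space, with $p$ as vertex.

We also use Siebenmann's *CS sets* [Si]. These are the metrizable stratified sets in which each point of a $k$-dimensional stratum has an open neighbourhood isomorphic to the product of $\mathbb R^k$ with the open cone on a compact stratified set of finite formal dimension. They include topological manifolds and locally finite simplicial complexes.

**Theorem A.** *The group $\mathrm{Homeo}(X)$ is Steinhaus, and so has automatic continuity, in each of the following cases.*

1. *$X$ is a compact $Q$-manifold, for example $Q$. The exponent can be taken to be $80$.*
2. *$X$ is a compact CS set. For compact polyhedra the exponent can be taken to be $160$.*
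3. *$X$ is a compact topological manifold of any finite dimension. The exponent can be taken to be $240$, and $120$ if $X$ is closed.*
4. *$X$ is a noncompact $Q$-manifold or CS set, and $\infty$ is a cone point of its one-point compactification.*

For finite-dimensional manifolds, the new assertion is the uniform exponent in (3). The group $\mathrm{Homeo}(Q)$ contains every Polish group [Us], and appears in [Ro] as the universal target for testing automatic continuity. By (1), it has the property itself.

Theorem A follows from a general statement. A *product chart* is an open subset together with an identification with $Y\times\mathbb R$, for some space $Y$. We do not require $Y$ to be connected or finite-dimensional. We say that a locally compact metrizable space $M$ satisfies the *deformation principle* if the following holds.

> **(D)** Let $A\subseteq M$ be closed, $A'$ a neighbourhood of $A$, $B\subseteq M$ compact, and $V$ an open neighbourhood of $B$. There is a compact $C\subseteq V$ with the following property. Every open embedding $h:V\to M$ that equals the inclusion on $A'\cap V$, and is sufficiently close to the inclusion in the compact-open topology, admits a path $(h_t)_{t\in[0,1]}$ of open embeddings such that $h_0=h$, $h_t=h$ on $(A\cap V)\cup(V\setminus C)$, and $h_1$ is the inclusion on $B$. The map $(h,t)\mapsto h_t$ is continuous, and the path is constant when $h$ is the inclusion.

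We use the published theorems that (D) holds for topological manifolds (Černavskiĭ and Edwards–Kirby, see [EK]), for CS sets (Siebenmann [Si]), and for $Q$-manifolds (Fathi–Visetti [FV]).

**Theorem B.** *Let $X$ be a compact metrizable space and $F$ a finite set of cone points. Suppose that $X\setminus F$ satisfies (D) and is a union of $m$ product charts. Then the group $\mathrm{Homeo}(X,F)$ of homeomorphisms preserving $F$ is Steinhaus with exponent $40m+40$. If $F=\emptyset$, it is Steinhaus with exponent $40m$.*

The proof also allows parameters.

**Theorem C.** *Let $X$ be as in Theorem B with $F=\emptyset$, and let $Z$ be any compact metrizable space. The group $C(Z,\mathrm{Homeo}(X))$ of continuous maps, with the topology of uniform convergence, is Steinhaus with exponent $40m$.*

For example, the loop group of $\mathrm{Homeo}(M)$ has automatic continuity for every closed manifold $M$ of positive dimension.

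### Method

We replace small balls by slabs $L\times I$ in a product chart. These are thin in only one direction, so two families of slabs cover any compact part of a chart, whatever its dimension.

Anderson's commutator trick [An], used in [Ro, M1], fails for slabs: an infinite stack of copies of a homeomorphism need not be continuous where the copies accumulate. Lemma 3.1 replaces it. That lemma writes the endpoint of a small isotopy in a slab as a product of two commutators of *small* homeomorphisms.

Several ingredients come from earlier work. Lemma 2.1 is a form of the diagonal argument of [RS, Ro, M1]. Lemma 3.1 combines a displacement identity of the kind used by Burago, Ivanov and Polterovich [BIP] with an Eilenberg–Mazur swindle; related swindles appear in [Fa, BDR]. Section 5 follows the strategy of [RS, M2] at an end, namely a decomposition into annuli followed by an uncountable pigeonhole argument.

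## 2. Conventions and the diagonal argument

Let $(X,d)$ be a compact metric space. For $g\in\mathrm{Homeo}(X)$ put $\|g\|=\max_x d(gx,x)$. We write $[a,b]=aba^{-1}b^{-1}$.

We say that $g$ is *supported in* a set $A$ if it is the identity outside $A$. Then $g(A)=A$, and homeomorphisms supported in disjoint sets commute. An *isotopy* is a continuous path $(g_t)_{t\in[0,1]}$ of homeomorphisms with $g_0=1$. Its *endpoint* is $g_1$. It is supported in $A$ if every $g_t$ is.

A subgroup $G\le \mathrm{Homeo}(X)$ is *local* if, whenever $g\in G$ and a homeomorphism $h$ satisfies $h(x)\in\{x,g(x)\}$ for all $x$, we have $h\in G$. For finite $F$, the group $\mathrm{Homeo}(X,F)$ is closed and local.

Throughout Sections 2–4, $G$ is a closed local subgroup, $W\subseteq G$ is symmetric, and $G=\bigcup_{n\ge1}k_nW$. We use three elementary facts.

**Density.** The closure of $W^2$ is a neighbourhood of $1$ in $G$. Indeed, $G$ is Polish, so $\overline W$ contains a nonempty open set $O$ by Baire's theorem, and $O^{-1}O\subseteq\overline{W^2}$.

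**Gluing.** Suppose $g_n\in G$ are supported in pairwise disjoint sets and $\|g_n\|\to0$. Then the partial products and their inverses converge uniformly, so $\prod_n g_n\in G$.

**Splitting.** An isotopy in $G$ supported in a finite union of disjoint compact sets preserves each of them, since the track of each point is connected. By locality, it is a product of isotopies in $G$ supported in the individual sets.

**Lemma 2.1.** *Let $A_1,A_2,\dots\subseteq X$ be pairwise disjoint. For each $n$, let $S_n\subseteq G$ contain $1$ and consist of elements supported in $A_n$. Suppose $\sup_{g\in S_n}\|g\|\to0$. Then for some $n$ we have $[a,b]\in W^8$ for all $a,b\in S_n$.*

*Proof.* We first prove the following for any such sequence.

$(*)$ For some $n$, every $g\in S_n$ agrees on $A_n$ with an element of $W^2$ supported in $A=\bigcup_lA_l$.

Suppose that for each $n$ some $g_n\in S_n$ agrees on $A_n$ with no element of $k_nW$ supported in $A$. By gluing, $\prod_n g_n$ belongs to $G$, hence to some $k_nW$. This is a contradiction.

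So for some $n$, every $g\in S_n$ agrees on $A_n$ with some $u_g\in k_nW$ supported in $A$. The elements $u_1^{-1}u_g\in W^2$ prove $(*)$.

Now reindex the given sequence by pairs, as $(A_{i,j},S_{i,j})_{i,j\ge1}$. Put $B_i=\bigcup_jA_{i,j}$ and $T_i=\bigcup_jS_{i,j}$. The sequence $(B_i,T_i)$ satisfies the same hypotheses, so $(*)$ selects an index $i$. Applied to $(A_{i,j},S_{i,j})_j$, it then selects an index $j$.

Let $a,b\in S_{i,j}$. There is $u\in W^2$ agreeing with $a$ on $B_i$. There is also $v\in W^2$ supported in $B_i$ and agreeing with $b$ on $A_{i,j}$. The element $a^{-1}u$ is the identity on $B_i$, so it commutes with $a$ and $v$. The element $b^{-1}v$ is the identity on $A_{i,j}$, so it commutes with $a$ and $b$. Hence $[a,b]=[a,v]=[u,v]\in W^8$. ∎

## 3. Two small commutators

Let $Y\times\mathbb R\subseteq X$ be a product chart. The space $Y$ is locally compact and metrizable; fix a metric $d_Y$ on it.

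For a homeomorphism $g$ supported in a compact subset of the chart, let $|g|_Y$ and $|g|_{\mathbb R}$ be its maximal displacements in the two coordinates. Put $|g|=\max(|g|_Y,|g|_{\mathbb R})$. For homeomorphisms supported in a fixed compact subset of the chart, uniform continuity shows that $|g|\to0$ if and only if $\|g\|\to0$.

Let $\lambda:Y\to[0,1]$ be continuous with compact support, and let $f$ be a compactly supported homeomorphism of $\mathbb R$. The *vertical map*
$$\tilde f(y,s)=\bigl(y,\ (1-\lambda(y))s+\lambda(y)f(s)\bigr)$$
extends by the identity to a homeomorphism of $X$. We call the chart *admissible* if $G$ contains all vertical maps. For $G=\mathrm{Homeo}(X,F)$, every chart disjoint from $F$ is admissible.

Fix an admissible chart, a compact set $L\subseteq Y$, and a function $\lambda$ as above with $\lambda=1$ on $L$. Let $N$ be the support of $\lambda$. If $g$ is supported in $L\times I$, then
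$$\tilde f g\tilde f^{-1}\text{ is supported in }L\times f(I),\qquad |\tilde f g\tilde f^{-1}|_Y=|g|_Y. \tag{1}$$

All intervals below are nondegenerate. We write $I<I'$ if every point of $I$ is less than every point of $I'$.

**Lemma 3.1.** *Let $J$ be an open interval of length at most $\varepsilon$, and let $I\subseteq J$ be a compact interval. Let $g$ be the endpoint of an isotopy $(g_t)$ in $G$ supported in $L\times I$, with $|g_t|\le\varepsilon$ for all $t$. Then*
$$g=[a,b][a',b'],$$
*where $a,b,a',b'\in G$ are supported in $N\times J$ and $|a|,|b|,|a'|,|b'|\le\varepsilon$.*

*Proof.* Choose compact intervals $I=I_0<I_1<I_2<\cdots$ inside a compact subinterval of $J$. Choose $p_0\in J$ to the left of $I_0$, and choose $p_n$ strictly between $I_{n-1}$ and $I_n$ for $n\ge1$. Put $O_n=(p_n,p_{n+2})$. Then $I_n\cup I_{n+1}\subseteq O_n$, the lengths of the $O_n$ tend to $0$, and the $O_n$ with $n$ of a given parity are pairwise disjoint.

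Starting with $g^{(0)}=g$, we construct $g^{(n)},a_n,b_n\in G$ such that:

- (i) $g^{(n)}$ is the endpoint of an isotopy $(h_t)$ in $G$ supported in $L\times I_n$, with $|h_t|_Y\le2^{-n}\varepsilon$;
- (ii) $a_n$ and $b_n$ are supported in $N\times O_n$, with $|a_n|_Y\le2^{-n}\varepsilon$ and $|b_n|_Y=0$;
- (iii) $[a_n,b_n]=g^{(n)}g^{(n+1)}$.

Suppose $g^{(n)}$ and $(h_t)$ satisfy (i). Choose $r\geq 1$ so large that
$$|h_th_s^{-1}|_Y\le2^{-n-1}\varepsilon\quad\text{whenever }|t-s|\le1/r.$$
Put $u_j=h_{1-j/r}$, so that $u_0=g^{(n)}$ and $u_r=1$.

Put $K_0=I_n$, and choose compact intervals $K_1<\dots<K_r$ in $I_{n+1}$. There is a homeomorphism $f$ of $\mathbb R$, compactly supported in $O_n$, with $f(K_j)=K_{j+1}$ for $0\le j<r$. Define
$$b_n=\tilde f,\qquad a_n=\prod_{j=0}^{r-1}b_n^ju_jb_n^{-j},\qquad g^{(n+1)}=\prod_{j=1}^{r}b_n^j\,u_ju_{j-1}^{-1}\,b_n^{-j}.$$
In each product, the factor with index $j$ is supported in $L\times K_j$. These sets are disjoint, so (1) gives (ii).

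We have
$$b_na_n^{-1}b_n^{-1}=\prod_{j=1}^rb_n^ju_{j-1}^{-1}b_n^{-j}.$$
Multiplying on the left by $a_n$ and using $u_r=1$ gives (iii).

Finally, $g^{(n+1)}$ is the endpoint of the isotopy
$$t\longmapsto\prod_{j=1}^rb_n^j\,h_{1-(j-1+t)/r}\,u_{j-1}^{-1}\,b_n^{-j},$$
which is supported in $L\times I_{n+1}$. Its factors have disjoint supports, so (1) and the choice of $r$ give (i) for $n+1$. This completes the induction.

By (i) and (ii), $|a_n|$, $|b_n|$ and $|g^{(n)}|$ are at most $\varepsilon$ and tend to $0$. By gluing, the elements
$$a=\prod_{n\text{ even}}a_n,\qquad b=\prod_{n\text{ even}}b_n,\qquad a'=\prod_{n\text{ odd}}b_n,\qquad b'=\prod_{n\text{ odd}}a_n$$
lie in $G$. They have the required supports and sizes. By (iii),
$$[a,b]=\prod_{n\ge0}g^{(n)},\qquad [a',b']=\Bigl(\prod_{n\ge1}g^{(n)}\Bigr)^{-1}.$$
The product of these two commutators is $g$. ∎

## 4. Thin slabs

**Proposition 4.1.** *Let $Y\times\mathbb R$ be an admissible chart, $L_0\subseteq Y$ compact, and $T>0$. There is $\eta>0$ with the following property. Let $E\subseteq(-T,T)$ be a finite union of disjoint compact intervals, each of length less than $\eta$. Then there is $\delta>0$ such that every isotopy $(g_t)$ in $G$ supported in $L_0\times E$, with $\|g_t\|\le\delta$ for all $t$, has its endpoint in $W^{20}$.*

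*Proof.* Choose a compact $L\subseteq Y$ with $L_0\subseteq\operatorname{int}L$, and take $\lambda$ and $N$ as in Section 3. By density, there is $\eta>0$ such that every $h\in G$ supported in $N\times[-T,T]$ with $|h|\le\eta$ lies in $\overline{W^2}$.

Let $E_1,\dots,E_q$ be the components of $E$. Enlarge them to disjoint open intervals $P_i\subseteq(-T,T)$ of length less than $\eta$. In each $P_i$ choose pairwise disjoint open intervals $J_{i,n}$, $n\ge1$, with $J_{i,n}$ of length at most $1/n$. Put
$$A_n=N\times\bigcup_iJ_{i,n},\qquad S_n=\{g\in G: g\text{ is supported in }A_n,\ |g|\le1/n\}.$$
Fix an index $n$ given by Lemma 2.1, and choose compact intervals $I_i\subseteq J_{i,n}$.

*Claim.* If an isotopy $(h_t)$ in $G$ is supported in $L\times\bigcup_iI_i$ and $|h_t|\le1/n$ for all $t$, then $h_1\in W^{16}$.

To see this, split the isotopy into isotopies supported in the sets $L\times I_i$. Apply Lemma 3.1 to each, with $J=J_{i,n}$ and $\varepsilon=1/n$. The sets $N\times J_{i,n}$ are disjoint, so multiplying over $i$ expresses $h_1$ as a product of two commutators of elements of $S_n$. This proves the claim.

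Choose a homeomorphism $f$ of $\mathbb R$ supported in $\bigcup_iP_i$ with $f(E_i)\subseteq\operatorname{int}I_i$ for all $i$. Then $|\tilde f|\le\eta$, so $\tilde f\in\overline{W^2}$. The condition
$$w(L_0\times E)\subseteq\operatorname{int}L\times\bigcup_i\operatorname{int}I_i$$
on $w\in G$ is open, and $\tilde f$ satisfies it. Hence some $w\in W^2$ satisfies it.

Conjugation by $w$ is continuous. So, if $\delta$ is small enough, the claim applies to $(wg_tw^{-1})$ for every isotopy $(g_t)$ as in the statement. Therefore $g_1\in w^{-1}W^{16}w\subseteq W^{20}$. ∎

## 5. Cone points

This section is not needed when $F=\emptyset$, and in particular not for compact $Q$-manifolds.

Let $F$ be a finite set of cone points of $X$, let $G=\mathrm{Homeo}(X,F)$, and let $W\subseteq G$ be countably syndetic. Choose disjoint open cone neighbourhoods of the points $p\in F$. Deleting their vertices gives product charts $\Lambda_p\times\mathbb R$, where $\Lambda_p$ is compact and the sets $\{p\}\cup(\Lambda_p\times(s,\infty))$ form a neighbourhood basis at $p$. Put $\Lambda=\bigsqcup_p\Lambda_p$. Then
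$$\omega(s):=\max_p\operatorname{diam}\bigl(\Lambda_p\times[s,\infty)\bigr)\longrightarrow0\qquad(s\to\infty).$$

A homeomorphism that is supported in $\Lambda\times[s,\infty)$ and preserves each $\Lambda_p\times\mathbb R$ has norm at most $\omega(s)$. This applies in particular to endpoints of isotopies supported there. By gluing, it justifies all the infinite products in this section.

**Lemma 5.1.** *Let $E_0<E_1<\cdots$ be compact intervals tending to $\infty$. There is $j_0$ such that $\prod_{j\ge j_0}e_j\in W^{20}$ whenever each $e_j$ is the endpoint of an isotopy supported in $\Lambda\times E_j$.*

*Proof.* In each $E_j$ choose pairwise disjoint open intervals $J_{j,n}$, $n\ge1$. Put $A_n=\Lambda\times\bigcup_{j\ge n}J_{j,n}$. Let $S_n$ consist of the elements supported in $A_n$ that preserve each $\Lambda_p\times\mathbb R$. Their norms are at most $\omega(\min E_n)$. Fix an index $n$ given by Lemma 2.1, and choose compact intervals $I_j\subseteq J_{j,n}$.

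Suppose that, for each $j\ge n$, $e_j'$ is the endpoint of an isotopy supported in $\Lambda\times I_j$. Split these isotopies and apply Lemma 3.1 in each $\Lambda_p\times J_{j,n}$, with $L=\Lambda_p$, $\lambda=1$ and $\varepsilon$ sufficiently large. Multiplying over $p$ and $j$ expresses $\prod_{j\ge n}e'_j$ as a product of two commutators of elements of $S_n$. Thus
$$\prod_{j\ge n}e_j'\in W^{16}.\tag{2}$$

Enlarge the $E_j$ to disjoint bounded open intervals $P_j$. Choose homeomorphisms $f_j$ of $\mathbb R$ supported in $P_j$ with $f_j(E_j)\subseteq I_j$. Since $I_j\subseteq E_j$, every positive power of $f_j$ also maps $E_j$ into $I_j$. For real $\alpha>0$ put
$$v_\alpha=\prod_j(\mathrm{id}_\Lambda\times f_j)^{\lfloor\alpha j\rfloor}\in G.$$

There are uncountably many $\alpha$, so for some $\alpha<\beta$ the elements $v_\alpha,v_\beta$ lie in the same translate $k_lW$. Then $w=v_\alpha^{-1}v_\beta\in W^2$. Take $j_0\ge\max(n,1/(\beta-\alpha))$. For $j\ge j_0$ we have $\lfloor\beta j\rfloor-\lfloor\alpha j\rfloor\ge1$, so $w(\Lambda\times E_j)\subseteq\Lambda\times I_j$. By (2), $w\bigl(\prod_{j\ge j_0}e_j\bigr)w^{-1}\in W^{16}$, and the lemma follows. ∎

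**Proposition 5.2.** *There is $R$ such that every $g\in G$ supported in $\Lambda\times(R,\infty)$ lies in $W^{40}$.*

*Proof.* Suppose not. For each $n\ge1$ choose $g_n\in G\setminus W^{40}$ supported in $\Lambda\times(n,\infty)$.

Write $X_s=\Lambda\times(-\infty,s]$. All the $g_n$ fix $X_0$ pointwise, and only finitely many move a point of a given $X_s$. By compactness of $\Lambda$, there are $0=s_0<s_1<\cdots\to\infty$ with $g_n^{\pm1}(X_{s_j})\subseteq X_{s_{j+1}}$ for all $n$ and $j$. Reparametrize $\mathbb R$ so that $s_j=j$. Then
$$X_{j-1}\subseteq g_n(X_j)\subseteq X_{j+1}\qquad(j\ge1,\ n\ge1).\tag{3}$$
It remains true that, for each $j$, almost all $g_n$ fix $X_j$ pointwise.

Fix $g=g_n$. For each $j\ge0$ we construct $c_j$ that agrees with $g$ on $X_j$ and is the endpoint of an isotopy supported in $\Lambda\times[-1,j+2]$.

If $g$ fixes $X_j$ pointwise, put $c_j=1$; in particular $c_0=1$. Otherwise take an isotopy $(f_t)$ of $\mathbb R$ supported in $[-1,j+1]$ with $f_1(j)=0$. Put $v_t=\mathrm{id}_\Lambda\times f_t$, and let $c_j$ be the endpoint of the isotopy
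$$t\longmapsto gv_t^{-1}g^{-1}v_t.$$
By (3), this isotopy has the required support. Since $v_1(X_j)=X_0$ and $g$ fixes $X_0$ pointwise, $c_j=g$ on $X_j$.

For $i\ge0$ define
$$e_i=\begin{cases}c_{6i}^{-1}\,c_{6i+6}&i\text{ even},\\ c_{6i+6}\,c_{6i}^{-1}&i\text{ odd}.\end{cases}$$
The map $e_i$ is the identity on $X_{6i}$ in the first case, and on $g(X_{6i})\supseteq X_{6i-1}$ in the second. Hence it is supported in $\Lambda\times[6i-1,6i+8]$. It is also the endpoint of an isotopy supported in $\Lambda\times[-1,6i+8]$.

Put $E_i=[6i-2,6i+9]$. Choose a compactly supported homeomorphism $f$ of $\mathbb R$ that fixes $[6i-1,6i+8]$ pointwise and maps $[-1,6i+8]$ into $E_i$. Conjugating the isotopy by $\mathrm{id}_\Lambda\times f$ shows that $e_i$ is the endpoint of an isotopy supported in $\Lambda\times E_i$.

Since $E_i<E_{i+2}$, the $e_i$ of a given parity commute. By induction on $q$,
$$c_{6q}=\Bigl(\prod_{i<q,\ i\text{ odd}}e_i\Bigr)\Bigl(\prod_{i<q,\ i\text{ even}}e_i\Bigr).$$
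Letting $q\to\infty$ gives
$$g=\Bigl(\prod_{i\text{ odd}}e_i\Bigr)\Bigl(\prod_{i\text{ even}}e_i\Bigr).$$

The sequences $(E_{2j})$ and $(E_{2j+1})$ do not depend on $n$. Apply Lemma 5.1 to both. For $n$ large, $e_i=1$ for all indices below the two resulting thresholds. Both factors of $g_n$ then lie in $W^{20}$, contradicting $g_n\notin W^{40}$. ∎

## 6. Proofs of Theorems B and C

We first derive from (D) the form of fragmentation we need. The argument is standard; compare [EK].

**Lemma 6.1.** *Let $F\subseteq X$ be finite, and suppose $M=X\setminus F$ satisfies (D). Let $V_1,\dots,V_r\subseteq M$ be open sets covering a compact set $K$. For every $g$ in some neighbourhood of $1$ in $\mathrm{Homeo}(X,F)$, there are isotopies $(\kappa^i_t(g))$ supported in $V_i$ such that*
$$g=\kappa^1_1(g)\cdots\kappa^r_1(g)\,g',$$
*where $g'$ fixes $K\cup F$ pointwise. The maps $(g,t)\mapsto\kappa_t^i(g)$ are continuous and $\kappa^i_t(1)=1$. In particular, $\max_t\|\kappa^i_t(g)\|\to0$ as $g\to1$.*

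*Proof.* Elements near $1$ fix $F$ pointwise.

*One step.* Let $A,B\subseteq M$ be compact, $A'$ a neighbourhood of $A$, and $V\subseteq M$ an open neighbourhood of $B$. Let $g$ be near $1$ and equal to the identity on $A'$. Apply (D) to $h=g|_V$, obtaining $C$ and $(h_t)$. Define $g_t:X\to X$ to be $h_t$ on $V$ and $g$ on $X\setminus C$. This map is continuous and open. It depends continuously on $(g,t)$ in the uniform topology, and it is the identity when $g=1$.

For $g$ close enough to $1$, we therefore have $g(C)\subseteq V$ and $g^{-1}g_t(C)\subseteq V$ for all $t$. Then $g_t(V)\subseteq g(V)$, while $g_t=g$ outside $V$. So $g_t$ is injective.

The image of $g_t$ is open and closed. It contains every point $g(x)$, because $g(x)=g_0(x)$ is joined by a path to $g_t(x)$. Thus $g_t$ is a homeomorphism.

Put $\kappa_t=gg_t^{-1}$. This is an isotopy supported in $g(C)\subseteq V$, and $\kappa_1^{-1}g=g_1$ is the identity on $A\cup B$.

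*Iteration.* Choose compact sets $K_i\subseteq V_i$ covering $K$. Choose $\rho>0$ such that the closed $r\rho$-neighbourhood of each $K_i$ lies in $V_i$. Let $K_i^j$ be the closed $(r-j)\rho$-neighbourhood of $K_i$, and put $D_j=\bigcup_{i\le j}K_i^j$, with $D_0=\emptyset$.

Start with $g^{(0)}=g$. Suppose $g^{(j-1)}$ is the identity on $D_{j-1}$. Apply the step above to it with
$$A'=D_{j-1},\qquad A=\bigcup_{i<j}K_i^j,\qquad B=K_j^j,\qquad V=V_j.$$
We obtain $(\kappa^j_t)$ such that $g^{(j)}=(\kappa_1^j)^{-1}g^{(j-1)}$ is the identity on $D_j$.

Each $g^{(j)}$ depends continuously on $g$ and equals $1$ when $g=1$. So all $r$ steps are defined for $g$ near $1$. Take $g'=g^{(r)}$. ∎

**Proof of Theorem B.** Let $W\subseteq G=\mathrm{Homeo}(X,F)$ be countably syndetic. If $F=\emptyset$, put $K=X$. Otherwise take $R$ from Proposition 5.2 and put
$$K=X\setminus\bigl(F\cup(\Lambda\times(R,\infty))\bigr).$$
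In both cases $K$ is a compact subset of $X\setminus F$.

Let $Y_i\times\mathbb R$, $1\le i\le m$, be the given charts. Choose compact sets $L_i\subseteq Y_i$ and $T>1$ such that the sets $\operatorname{int}L_i\times[-T+1,T-1]$ cover $K$. Let $\eta>0$ be small enough for Proposition 4.1 in all $m$ charts, applied to $L_i$ and $T$.

Choose $E,E'\subseteq(-T,T)$, each a finite union of disjoint compact intervals of length less than $\eta$, whose interiors together cover $[-T+1,T-1]$. Then the $2m$ open sets
$$\operatorname{int}L_i\times\operatorname{int}E,\qquad \operatorname{int}L_i\times\operatorname{int}E'\qquad(1\le i\le m)\tag{4}$$
cover $K$. By Proposition 4.1, there is $\delta>0$ such that any isotopy supported in one of these sets, with all norms at most $\delta$, has its endpoint in $W^{20}$.

Apply Lemma 6.1 to the cover (4). Every $g$ sufficiently close to $1$ lies in $W^{40m}g'$ for some $g'$ fixing $K\cup F$ pointwise. If $F=\emptyset$, then $g'=1$. Otherwise $g'\in W^{40}$ by Proposition 5.2. ∎

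**Proof of Theorem C.** Identify $G=C(Z,\mathrm{Homeo}(X))$ with the group of homeomorphisms of $Z\times X$ that preserve the first coordinate. This group is closed and local, and the charts $(Z\times Y_i)\times\mathbb R$ are admissible.

Let $W\subseteq G$ be countably syndetic. Choose $L_i$ and $T$ as above, with $K=X$, and apply Proposition 4.1 to the compact sets $Z\times L_i$. We obtain a cover $V_1,\dots,V_{2m}$ of $X$ of the form (4), and $\delta>0$, such that any isotopy in $G$ supported in some $Z\times V_j$, with all norms at most $\delta$, has its endpoint in $W^{20}$.

Apply Lemma 6.1 to this cover of $X$. For $\gamma\in G$ close enough to $1$, the maps $(t,z)\mapsto\kappa_t^j(\gamma(z))$ are continuous and define such isotopies in $G$. The product of their endpoints is $\gamma$. Hence $\gamma\in W^{40m}$. ∎

## 7. Proof of Theorem A

It remains to count charts. A union of pairwise disjoint product charts is a product chart. A point that lies in a product chart lies in arbitrarily small ones.

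### Hilbert cube manifolds

Let $D^2$ be the closed disc. The complement in $D^2$ of two disjoint closed boundary arcs is homeomorphic to $[0,1]\times\mathbb R$. Taking four disjoint boundary arcs, in two pairs, shows that $D^2$ is a union of two product charts.

Every $Q$-manifold $X$ satisfies $X\cong X\times Q$, by the theorem of Anderson and Schori [AS]. Since $Q\cong Q\times D^2$, it follows that $X\cong X\times D^2$. So $X$ is a union of two product charts.

By [FV], $X$ satisfies (D). If $X$ is compact, Theorem B with $F=\emptyset$ and $m=2$ gives exponent $80$. This proves (1).

### CS sets and polyhedra

Let $X$ be a compact CS set, and let $F$ be the set of points that lie in no product chart. Every homeomorphism preserves $F$, so $\mathrm{Homeo}(X)=\mathrm{Homeo}(X,F)$. The set $F$ lies in the $0$-dimensional stratum, so it is finite and consists of cone points.

The open set $X\setminus F$ is a CS set, and satisfies (D) by [Si]. It is covered by finitely many product charts: the punctured cone neighbourhoods of $F$ cover all but a compact part of it. Theorem B now shows that $\mathrm{Homeo}(X)$ is Steinhaus.

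For the uniform exponent we use the following lemma.

**Lemma 7.1.** *In a countable, locally finite simplicial complex, the complement of the vertex set is a union of two product charts.*

*Proof.* Enumerate the vertices as $v_1,v_2,\dots$. Let $\varphi$ be the function that is affine on simplices and has $\varphi(v_i)=i$. Let $K_{\le i}$ and $K_{>i}$ be the full subcomplexes on the vertices with the indicated indices.

Each point outside $K_{\le i}\cup K_{>i}$ lies on a unique open segment, within a simplex, from a point $a\in K_{\le i}$ to a point $b\in K_{>i}$. The endpoints depend continuously on the point. Along the segment, $\varphi$ increases strictly from $\varphi(a)\le i$ to $\varphi(b)\ge i+1$. So the segment meets $Y_i=\varphi^{-1}(i+\frac12)$ in exactly one point $y$.

Let $U_i$ be the open set of points outside $K_{\le i}\cup K_{>i}$ at which $i-\frac12<\varphi<i+\frac32$. The coordinates $(y,\varphi)$ identify $U_i$ with
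$$\bigl\{(y,s)\in Y_i\times\mathbb R:\ \max(\varphi(a(y)),\,i-\tfrac12)<s<\min(\varphi(b(y)),\,i+\tfrac32)\bigr\}.$$
This set is homeomorphic to $Y_i\times\mathbb R$.

The $U_i$ contain no vertices, and those of a given parity are pairwise disjoint. If $x$ is not a vertex and $i\le\varphi(x)<i+1$, then the smallest simplex containing $x$ has a vertex of index at most $i$ and a vertex of index greater than $i$. Hence $x\in U_i$. The two charts are the union of the even $U_i$ and the union of the odd $U_i$. ∎

Now let $X$ be a compact polyhedron. Choose pairwise disjoint sets consisting of punctured cone neighbourhoods of the points of $F$ and product charts around the other vertices. Their union is a third chart, and together with the two from Lemma 7.1 it covers $X\setminus F$. Theorem B with $m=3$ gives exponent $160$. This proves (2).

### Finite-dimensional manifolds

We use three classical facts.

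- Manifolds of dimension at most $3$ are triangulable (Radó, Moise).
- A connected $4$-manifold with a point removed is smoothable, and hence triangulable [Qu; FQ, §8.2].
- A compact manifold of dimension at least $5$ has a handle decomposition ([KS, Essay III] in dimensions at least $6$, and [Qu] in dimension $5$).

**Lemma 7.2.** *Let $P$ be a compact manifold of dimension $n\ge1$, and let $P^+=P\cup(\partial P\times[0,1))$ be obtained by attaching an external collar. Then $P$ is covered by three product charts of $P^+$.*

*Proof.* Suppose $n\le4$. There is a finite set $S$ such that $P^+\setminus S$ is triangulable. Lemma 7.1 gives two charts covering everything except $S$ and the vertices.

Choose disjoint closed coordinate balls around the points of $S$ whose boundary spheres miss the countably many vertices. Only finitely many vertices in $P$ lie outside these balls. Put further small disjoint balls around those vertices. The union of the interiors of all these balls is the third chart.

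Suppose $n\ge5$. Take a handle decomposition and insert a collar before attaching each handle after the first. This gives
$$P=H_0\cup C_1\cup H_1\cup\dots\cup C_q\cup H_q.$$
Here $C_i\cong\partial P_{i-1}\times[0,1]$ is attached along the whole boundary of the union $P_{i-1}$ of the preceding pieces. The handle $H_i$ is a closed $n$-ball attached to the outer boundary of $C_i$. The handles are therefore pairwise disjoint, and $C_i\cap C_j=\emptyset$ when $|i-j|\ge2$.

The boundary of each piece is locally flat and two-sided in $P^+$, hence bicollared [Br]. Thus $C_i$ has arbitrarily small open neighbourhoods homeomorphic to $\partial P_{i-1}\times\mathbb R$, and $H_i$ has arbitrarily small open neighbourhoods homeomorphic to $\mathbb R^n$. The even collars, the odd collars and the handles give the three charts. ∎

A closed manifold of positive dimension is thus a union of three charts, and Theorem B gives exponent $120$. In dimension $0$ the group is finite, and the assertion is trivial.

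If $P$ has nonempty boundary and $n\ge2$, write $P\cong P\cup(\partial P\times[0,1])$. Use the three charts of Lemma 7.2, together with the three charts $U\times(0,1]$, where $U$ runs through three charts covering the closed manifold $\partial P$. Then $m=6$, giving exponent $240$. Compact $1$-manifolds are covered by (2). Since $1\in W^2$, an exponent can always be increased by an even number. This proves (3).

### Noncompact spaces

Let $X$ be as in (4), with one-point compactification $\hat X$. Since $X$ is locally compact and locally connected, $\mathrm{Homeo}(X)\cong\mathrm{Homeo}(\hat X,\{\infty\})$ as topological groups [Ar].

Let $F$ consist of $\infty$ and the points of $X$ that lie in no product chart of $X$. For a $Q$-manifold there are no such points. For a CS set they lie in the $0$-dimensional stratum and outside the cone neighbourhood of $\infty$, so they form a finite set of cone points.

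As before, $F$ is invariant, and $\hat X\setminus F$ satisfies (D) and is a finite union of product charts. Theorem B applies, proving (4). ∎

### A limit to further generalization

Theorem A does not extend to all compact absolute retracts. The following is a variant of an example in [M2].

For $n\ge2$, let $T_n$ be a star with $n+1$ legs and diameter $2^{-n}$. Join all the $T_n$ at the tip of one leg each, obtaining a dendrite $X$. The centre of $T_n$ is the only point of order $n+1$. So every homeomorphism $g$ permutes the $n$ free legs of $T_n$; let $\sigma_n(g)$ be the sign of this permutation.

The limit of $\sigma_n$ along a nonprincipal ultrafilter is a homomorphism $\mathrm{Homeo}(X)\to\{\pm1\}$. Let $g_N$ exchange two free legs in every $T_n$ with $n\ge N$ and fix everything else. Then $g_N\to1$, but every $g_N$ is sent to $-1$. The homomorphism is therefore discontinuous.
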